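\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}[thm]{Condition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Uniqueness of a symmetric potential given a single energy trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the problem of determining an even potential $f$ on the real line from one eigenvalue of $-\mathrm{d}^2/\mathrm{d}x^2+vf$, given as a function of the coupling constant $v$. Hall proved uniqueness for the ground state of piecewise analytic, monotone potentials, and asked whether an excited state would do as well. We show that any one eigenvalue determines $f$ in his class, and also in the class of potentials that are smooth and not flat at their unique minimum and of locally bounded variation elsewhere. The result is local and sharp: the eigenvalues of two such potentials differ at the exponential rate $e^{-2\tau\sqrt v}$, where $\tau$ is the Agmon distance to the point at which the potentials separate. If the minimum of $f$ is non-degenerate, its ground state energy distinguishes it from every other even monotone potential, however irregular. The proofs use expansions of the eigenfunctions in an algebra of Laplace transforms, which reduce the problem to a Volterra equation.
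\end{abstract}

\section{Introduction}\label{sec:intro}

The classical inverse theorems for Schr\"odinger operators recover a potential from infinitely many eigenvalues. In many applications only one bound state is accessible, but its energy can be followed while the strength of the interaction is varied. It is then natural to ask whether this single curve contains the shape of the potential.

The operators studied here are
\begin{equation}\label{eq:H}
H_f(v)=-\frac{\mathrm d^2}{\mathrm dx^2}+vf(x)\quad\text{on }L^2(\R),\qquad v>0,
\end{equation}
where $f$ is even and minimal at the origin. The eigenvalues are denoted by $F_0^f(v)<F_1^f(v)<\cdots$. The data are one \emph{energy trajectory} $v\mapsto F_n^f(v)$, for a fixed $n$ and large $v$.

The recovery of $f$ from these data is known as geometric spectral inversion. \citet{hall95} proved that $F_0^f$ determines $f$ among the even potentials that are monotone on $(0,\infty)$, continuous at $0$ and piecewise analytic; see the statements in \citet{hall99,hall00}. A version for Coulomb singularities was given by \citet{hl}. These arguments start from the first interval on which the difference of two candidates has a fixed sign. Such an interval need not exist without analyticity, as the difference $e^{-1/x^2}\cos(1/x)$ shows. Two problems therefore remain. The first is whether uniqueness holds when the difference may oscillate. The second, raised in the conclusion of \citet{hall00}, is whether a single excited trajectory determines the potential.

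We obtain answers to both from one formula. Let $[0,x_*)$ be the largest interval on which two potentials $f$ and $g$ coincide. We prove that
\begin{equation}\label{eq:main}
\limsup_{v\to\infty}\frac{\log|F_n^f(v)-F_n^g(v)|}{2\sqrt v}=-\int_0^{x_*}\sqrt{f(x)-f(0)}\dd x
\end{equation}
in each of the following situations.
\begin{itemize}
\item The index $n$ is arbitrary, and $f-g$ has a fixed sign immediately to the right of $x_*$ (Theorem \ref{thm:sign}). This covers Hall's class.
\item The index $n$ is arbitrary, and $f$ and $g$ are smooth and not flat at the origin. Elsewhere they need only be of locally bounded variation and stay above their minimum (Theorem \ref{thm:smooth}).
\item We have $n=0$, $f$ is smooth near the origin with $f''(0)>0$, and $g$ is any non-constant even monotone potential (Theorem \ref{thm:rough}).
\end{itemize}
In particular, equal trajectories force $f=g$. The second and third results are the main contribution. They leave open the case of two potentials that are both irregular, or both flat, at the origin; see Section \ref{sec:conclusion}.

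With $\hbar=v^{-1/2}$, the number $\hbar^2F_n^f$ is an eigenvalue of $-\hbar^2\mathrm d^2/\mathrm dx^2+f$, so the problem also belongs to semiclassical inverse spectral theory. \citet{gu}, \citet{hezari} and \citet{cdvg} recover the Taylor series of a potential from its low-lying eigenvalues, and \citet{wei} is a recent contribution in dimension two. Such results determine the potential itself only if it is analytic. Smooth wells were recovered by \citet{cdv} and \citet{gw}, who use all eigenvalues in a fixed energy window, hence unboundedly many as $\hbar\to0$. The power series in $\hbar$ of a single eigenvalue depends only on the Taylor series at the minimum, so any further information must lie in smaller terms. That such terms can separate potentials was shown for special pairs by \citet{gh} and \citet{west}. Formula \eqref{eq:main} says that for even wells they determine the whole potential. A related problem with one eigenvalue curve, which arises in seismology, was studied by \citet{gk}.

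The form of \eqref{eq:main}, and the use of a support theorem for Laplace transforms, are modelled on the local Borg--Marchenko theorem of \citet{simon}. Our use of Liouville's theorem is related to the proof of that result by \citet{benn}. The data there are a Weyl function, which is analytic off the real axis. An energy trajectory can have complex branch points, and we replace it by an analytic function that agrees with it up to an exponentially small error.

Section \ref{sec:prelim} fixes notation and assumptions. Section \ref{sec:decay} collects exponential estimates for real coupling constants, and Section \ref{sec:exp} contains the expansions on which the main proofs rest. The uniqueness theorems are presented in Section \ref{sec:unique}. All proofs are given in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

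Here we introduce the notation, state the conditions on the potentials and recall some elementary properties of the trajectories.

\subsection{Notation and concepts}

\begin{enumerate}
\item We put $k=\sqrt v$. The positive constants $c$ and $C$ do not depend on $x$ or $k$ and may change between occurrences. A quantity is \emph{exponentially small} if it is $O(e^{-ck})$ for some $c>0$ as $k\to\infty$ through real values.

\item The \emph{Agmon distance} is $\tau(x)=\tau_f(x)=\int_0^x\sqrt{f(y)-f(0)}\dd y$.

\item For two potentials we write $h=f-g$ and
\[
x_*=\sup\{x\ge0: f=g\text{ on }[0,x)\},\quad \tau_*=\tau_f(x_*),\quad D(k)=F_n^f(k^2)-F_n^g(k^2).
\]

\item For $\lambda>0$, $\M_\lambda$ is the set of Laplace transforms $K(k)=\int_{[0,\infty)}e^{-kt}\kappa(\mathrm dt)$ of complex measures for which
\[
\|K\|_\lambda=\int_{[0,\infty)}e^{-\lambda t}|\kappa|(\mathrm dt)<\infty .
\]
This is a Banach algebra, and the norm decreases in $\lambda$. We have $|K(k)|\le\|K\|_\lambda$ for $\re k\ge\lambda$. Moreover, $\|e^{-kt}\|_\lambda\le1$ for $t\ge0$ and $\|k^{-\beta}\|_\lambda=\lambda^{-\beta}$ for $\beta>0$. Families $(K_x)$ are measurable in $x$, and their integrals are taken in the weak sense.

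\item $H^2_\lambda$ is the Hardy space of the half-plane $\re k>\lambda$, with squared norm $\sup_{\sigma>\lambda}\int|\varphi(\sigma+i\omega)|^2\dd\omega$.

\item Suppose that $y_1''=(k^2f-E_1)y_1$ and $y_2''=(k^2g-E_2)y_2$, and that either both functions or both derivatives vanish at $0$. Then the \emph{Wronskian identity} holds:
\begin{equation}\label{eq:wr}
k^2\int_0^xh\,y_1y_2=(y_1'y_2-y_1y_2')(x)+(E_1-E_2)\int_0^xy_1y_2 .
\end{equation}
\end{enumerate}

\subsection{Assumptions on the potential}

The following condition is imposed on all potentials in the paper.

\begin{cond}\label{cond:A}
The function $f:\R\to\R$ is even, and
\begin{itemize}
\item $f$ is right-continuous and of locally bounded variation on $[0,\infty)$;
\item there is an $l=l_f\in[0,\infty)$ such that $f=f(0)$ on $[0,l)$ and $\inf_{x\ge y}f(x)>f(0)$ for every $y>l$.
\end{itemize}
\end{cond}

Every non-constant even function that is bounded below and non-decreasing on $(0,\infty)$ satisfies Condition \ref{cond:A} after a change on a countable set. The next condition concerns only the germ of $f$ at the origin.

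\begin{cond}\label{cond:B}
The function $f$ is $C^\infty$ near $0$, and $f^{(j)}(0)\neq0$ for some $j\ge1$.
\end{cond}

Under both conditions $l=0$, and the smallest such $j$ is an even number $p$. Formula \eqref{eq:main} is unaffected if a constant is added to both potentials, or if both are multiplied by a positive constant. Whenever Condition \ref{cond:B} is in force, we may therefore normalize so that
\begin{equation}\label{eq:norm}
f(x)=x^p+O(x^{p+2}),\qquad\text{and we put}\qquad \gamma=\frac{p-2}{p+2}.
\end{equation}

\subsection{Energy trajectories}

The operator \eqref{eq:H} is defined by its quadratic form, and $F_n=F_n^f$ is its $n$-th min-max value, counted from $n=0$. Let $f(0)=0$. Comparison with a square well gives
\begin{equation}\label{eq:well}
0\le F_n(k^2)\le k^2\sup_{[0,y)}f+\frac{(n+1)^2\pi^2}{4y^2},\qquad y>0,
\end{equation}
so $F_n(k^2)=o(k^2)$. The essential spectrum lies above $ck^2$. Hence, for large $k$, $F_n$ is a simple eigenvalue, and its eigenfunction has the parity of $n$.

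Under \eqref{eq:norm} it is well known that, for every $j$,
\begin{equation}\label{eq:scal}
k^{\gamma-1}F_j(k^2)\to e_j ,
\end{equation}
where $e_0<e_1<\cdots$ are the eigenvalues of $-\mathrm d^2/\mathrm dx^2+x^p$. This follows by Dirichlet--Neumann bracketing on a small interval where $(1-\eps)x^p\le f\le(1+\eps)x^p$, and rescaling. For $p=2$ we have $e_j=2j+1$.

\section{Exponential estimates}\label{sec:decay}

The two lemmas of this section are estimates of Agmon type, cf.\ \citet{ds}. We prove them because our potentials may be discontinuous. Both assume Condition \ref{cond:A} and $f(0)=0$.

\begin{lem}\label{lem:agmon}
Let $u$ be a real eigenfunction for $F_n(k^2)$ with $\|u\|_2=1$, and let $I\subset(l,\infty)$ be compact. For large $k$, $u$ has no zero in $I$, and uniformly on $I$
\[
0\le -u'/u\le Ck,\qquad |u(x)|=e^{-k\tau(x)+o(k)} .
\]
If $l=0$ and $n$ is even, then also $|u(0)|=e^{o(k)}$.
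\end{lem}

\begin{lem}\label{lem:dir}
Let $y>l$, and let $F_n^{f,y}$ be the $n$-th eigenvalue of \eqref{eq:H} on $(-y,y)$ with Dirichlet conditions. Then
\[
0\le F_n^{f,y}(k^2)-F_n^f(k^2)\le e^{-2k\tau(y)+o(k)} .
\]
\end{lem}

Lemma \ref{lem:dir} gives the inequality ``$\le$'' in \eqref{eq:main}. For the opposite inequality one must exclude cancellation in the integral on the left of \eqref{eq:wr}. This requires more than the size of the eigenfunctions.

\section{Expansions of eigenfunctions}\label{sec:exp}

We now write the eigenfunctions, up to exponentially small errors, as $e^{-k\tau(x)}$ times a Laplace transform in $k$. In this section $f$ satisfies Conditions \ref{cond:A} and \ref{cond:B} and \eqref{eq:norm}, and $n$ is fixed.

\subsection{Near the minimum}

\begin{prop}\label{prop:bottom}
There are constants $\delta,\lambda_0>0$ and $J\ge1$, a function $E(k)$ that is analytic for $\re k\ge\lambda_0$ and real for real $k$, and a solution of
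\[
\tilde u''=(k^2f-E(k))\tilde u\quad\text{on }[0,\delta]
\]
with $\tilde u'(0)=0$ if $n$ is even and $\tilde u(0)=0$ if $n$ is odd, such that the following hold.
\begin{enumerate}
\item[(a)] For $0<x\le\delta$ we have $\tilde u=e^{-k\tau(x)}A(x)(1+K_x(k))$, where $cx^C\le A(x)\le Cx^{-C}$ and
\[
\|K_x\|_\lambda\le C\left[(\lambda\tau(x))^{-1/3}+(\lambda\tau(x))^{-J}\right],\qquad\lambda\ge\lambda_0 .
\]
\item[(b)] For real $k$, $|\tilde u|+|\tilde u'|\le Ck^Ce^{-k\tau}$ on $[0,\delta]$.
\item[(c)] $E(k)/k\in\M_{\lambda_0}$. If $p=2$, then $E(k)=(2n+1)k+b_0+O(|k|^{-1})$ for a constant $b_0$.
\item[(d)] $F_n(k^2)-E(k)$ is exponentially small.
\end{enumerate}
\end{prop}

The estimates in (a) and (c) hold in a full half-plane. This is what allows the Laplace transform to be inverted.

\subsection{Away from the minimum}

\begin{prop}\label{prop:away}
Let $x_0>0$, and let $u$ be the eigenfunction in Lemma \ref{lem:agmon}. There are $x_1>x_0$, $\lambda>0$ and functions $U_x\in\M_\lambda$ with $\|U_x-1\|_\lambda\le1/8$ such that, uniformly for $x\in[x_0,x_1]$ and real $k\to\infty$,
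\[
\frac{u(x)}{u(x_0)}=e^{-k(\tau(x)-\tau(x_0))}\,\frac{U_x(k)}{U_{x_0}(k)}\,\bigl(1+O(e^{-ck})\bigr).
\]
\end{prop}

No smoothness is required near $x_0$.

\section{Uniqueness theory}\label{sec:unique}

This section contains the main results. Throughout, $f$ and $g$ satisfy Condition \ref{cond:A}. When $f=g$, both sides of \eqref{eq:main} are $-\infty$. Otherwise the right side is finite, so each theorem implies that the trajectories of different potentials cannot agree for all large $v$.

\subsection{Differences of fixed sign}

We begin with the case in which no cancellation can occur.

\begin{thm}\label{thm:sign}
Suppose that $f-g$ does not change sign on $[0,x_1]$ for some $x_1>x_*$. Then \eqref{eq:main} holds for every $n\ge0$.
\end{thm}

The hypothesis is satisfied by any two different piecewise analytic potentials. Hence every excited trajectory determines the potential in the class of \citet{hall95}.

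\subsection{Smooth minima}

The next theorem allows the difference to oscillate in an arbitrary way at $x_*$.

\begin{thm}\label{thm:smooth}
Suppose that $f$ and $g$ satisfy Condition \ref{cond:B}. Then \eqref{eq:main} holds for every $n\ge0$. In particular, for $0<y<\infty$ the following assertions are equivalent:
\begin{itemize}
\item $f=g$ on $(-y,y)$;
\item $|F_n^f(v)-F_n^g(v)|\le\exp\bigl(-2\sqrt v\,\tau_f(y)+o(\sqrt v)\bigr)$ as $v\to\infty$.
\end{itemize}
\end{thm}

Monotonicity is not assumed, so $f$ may have other wells above the lowest one, and it may have jumps. The ground state energy of $-\Delta+vf(|x|)$ in $\R^3$ equals $F_1^f(v)$. The theorem therefore also applies to central potentials in three dimensions.

\subsection{Irregular competitors}

For a non-degenerate minimum we can remove all smoothness assumptions on one of the potentials. The reason is that the trajectory itself forces an expansion like that in Proposition \ref{prop:bottom}.

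\begin{lem}\label{lem:rigid}
Suppose that $g(0)=0$ and that $g$ is non-decreasing on some interval $[0,\delta']$. Let $E(k)=k+b_0+O(|k|^{-1})$ be analytic in a right half-plane, and suppose that $F_0^g(k^2)-E(k)$ is exponentially small. Define $\theta$ by
\[
\theta''=(k^2g-E(k))\theta,\qquad \theta(0)=1,\quad\theta'(0)=0 .
\]
Then $l_g=0$, and there is a $\delta>0$ such that for $0<x\le\delta$ and all large $\lambda$
\[
\theta=e^{-k\tau_g(x)}A(x)(1+K_x(k)),\qquad c\le|A(x)|\le C,\qquad\|K_x\|_\lambda\le C\lambda^{-1/2}.
\]
Moreover, $\theta(x)$ and $\theta'(x)$ are exponentially small for each $x\in(0,\delta]$.
\end{lem}

\begin{thm}\label{thm:rough}
Suppose that $f$ satisfies Condition \ref{cond:B} with $f''(0)>0$, and that $g$ is non-decreasing on some interval $[0,\delta']$. Then \eqref{eq:main} holds for $n=0$.
\end{thm}

For example, $x^2$ is the only even monotone potential, up to null sets, whose ground state energy is $\sqrt v$. The same uniqueness holds for $-\operatorname{sech}^2x$, for $x^2+x^4$ and for every smooth well with $f''(0)>0$.

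\section{Proofs and auxiliary results}\label{sec:proofs}

We first establish three general lemmas and then prove the results in the order in which they were stated.

\subsection{Auxiliary results}

We use the following form of the Phragm\'en--Lindel\"of principle. Let $\varphi$ be analytic and of exponential type in $\re k\ge\lambda$. If $|\varphi|\le M$ on the line $\re k=\lambda$ and $|\varphi(k)|\le e^{o(k)}$ on the real axis, then $|\varphi|\le M$ in the half-plane. Indeed, $e^{-\eps k}\varphi$ is bounded in each of the two quadrants, and therefore bounded by $M$.

\begin{lem}\label{lem:lap}
\begin{enumerate}
\item[(i)] If $\varphi\in H^2_{\lambda/2}$, then $\|\varphi\|_\lambda\le(2\pi\lambda)^{-1/2}\|\varphi\|_{H^2_{\lambda/2}}$. In particular, if $\varphi$ is analytic and $|\varphi|\le\sum_iM_i|k|^{-\beta_i}$ for $\re k>\lambda/2$, with finitely many $\beta_i>1/2$, then $\|\varphi\|_\lambda\le C\sum_iM_i\lambda^{-\beta_i}$.
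\item[(ii)] If $K\in\M_\lambda$ is $O(e^{-ck})$ on the real axis, then its measure vanishes on $[0,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Paley--Wiener theorem, $\varphi$ is the Laplace transform of a function $\psi$ with $2\pi\int|\psi|^2e^{-\lambda t}\dd t=\|\varphi\|^2_{H^2_{\lambda/2}}$. The Cauchy--Schwarz inequality gives (i). In (ii), $e^{ck}K$ is bounded in the half-plane by the Phragm\'en--Lindel\"of principle. The Paley--Wiener theorem for $e^{ck}K/k$ then shows that the distribution function of the measure vanishes on $[0,c)$.
\end{proof}

\begin{lem}\label{lem:volt}
Let $s$ be continuous and strictly increasing on $[x_0,x_1]$ with $s(x_0)=0$. Let $\eta$ be integrable, and suppose that
\[
\int_{x_0}^{x_1}\eta(x)e^{-ks(x)}(1+K_x(k))\dd x
\]
is exponentially small. Then $\eta=0$ almost everywhere on some interval $(x_0,x_0+\eps)$, provided that one of the following holds.
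\begin{enumerate}
\item[(i)] $\sup_x\|K_x\|_\lambda<1$ for some $\lambda$.
\item[(ii)] $\eta=O(s^N)$ for every $N$, and $\|K_x\|_\lambda\le C[(\lambda s(x))^{-1/3}+(\lambda s(x))^{-J}]$ for all $\lambda\ge\lambda_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa_x$ be the measure of $K_x$. The integral is the Laplace transform of $\nu_1+\nu_2$, where $\nu_1$ is the image of $\eta\dd x$ under $s$ and $\nu_2=\int\eta(x)\,\delta_{s(x)}*\kappa_x\dd x$. By Lemma \ref{lem:lap}(ii), $\nu_1=-\nu_2$ on some interval $[0,b]$. Since $s$ is injective, every weight $\phi\ge0$ satisfies
\begin{equation}\label{eq:weight}
\int_{s\le b}|\eta|\,\phi(s)\dd x\le\int_{s\le b}|\eta(x)|\int_{[0,b]}\phi(s(x)+t)\,|\kappa_x|(\mathrm dt)\dd x .
\end{equation}
In case (i), take $\phi(s)=e^{-\lambda s}$. The right side is then at most a constant smaller than $1$ times the left side, so both vanish.

In case (ii), take $\phi(s)=s^{-N}$ with $N>J$, which makes the left side finite. We write $(1+t/s)^{-N}$ as a gamma integral and use that $1\le e^{\lambda_0(b-t)}$ on $[0,b]$. This gives
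\begin{align*}
\int_{[0,b]}\Bigl(1+\frac ts\Bigr)^{-N}|\kappa_x|(\mathrm dt)
&\le e^{\lambda_0b}\int_0^\infty\frac{r^{N-1}e^{-r}}{\Gamma(N)}\|K_x\|_{\lambda_0+r/s}\dd r\\
&\le Ce^{\lambda_0b}\,\frac{\Gamma(N-1/3)+\Gamma(N-J)}{\Gamma(N)} .
\end{align*}
The last expression is below $1/2$ for large $N$, and \eqref{eq:weight} gives the result.
\end{proof}

\begin{lem}\label{lem:energy}
Let $g$ be non-decreasing on $[0,\delta]$ with $g(0)=0$ and $g(x)\ge\alpha^2x^2$, where $\alpha>0$. Let $k\in\mathbb C$ with $|k|\ge1$, and let $y''=(k^2g-V(x))y$, where $|V|\le M|k|$. Put $\rho=M/(4\alpha)$. Then, for all $x,x'\in[0,\delta]$,
\begin{equation}\label{eq:two}
(|y|+|y'|)(x)\le C|k|^{\rho+2}e^{|\re k|\,|\tau_g(x)-\tau_g(x')|}(|y|+|y'|)(x') .
\end{equation}
If $y(0)=1$ and $y'(0)=0$, then
\begin{equation}\label{eq:one}
|y(x)|\le C|k|^{\rho}e^{|\re k|\tau_g(x)} .
\end{equation}
\end{lem}

\begin{proof}
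Put $b=\max(\sqrt g,|k|^{-1/2})$, $\tilde V=V+k^2(b^2-g)$ and $Q=|y|^2+|y'|^2/(|k|b)^2$. We have $y''=(k^2b^2-\tilde V)y$ and $|1+k^2/|k|^2|=2|\re k|/|k|$. Hence the derivative of $Q$, with $b$ held fixed, is at most $2\ell Q$ in absolute value, where
\[
\ell=|\re k|\,b+\frac{|\tilde V|}{2|k|b}.
\]
An increase of $b$ decreases $Q$ and increases $b^2Q$. For $x_1\le x_2$ and $\Lambda=\int_{x_1}^{x_2}\ell$, it follows that
\[
Q(x_2)\le e^{2\Lambda}Q(x_1),\qquad (b^2Q)(x_1)\le e^{2\Lambda}(b^2Q)(x_2).
\]
The set where $b\ne\sqrt g$ has length at most $\alpha^{-1}|k|^{-1/2}$. Therefore
\[
\Lambda\le|\re k|\int_{x_1}^{x_2}\sqrt g+C+\frac M2\int_0^\delta\frac{\mathrm dx}{\max(\alpha x,|k|^{-1/2})}
\le|\re k|\int_{x_1}^{x_2}\sqrt g+C+\rho\log|k| .
\]
Both assertions follow, because $|k|^{-1/2}\le b\le C$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:agmon}]
Let $y=l+\eps$ with $0<\eps\le1$. For large $k$, the function $V=k^2f-F_n$ is positive on $[y,\infty)$. There $u^2$ is convex and integrable, hence non-increasing and without zeros. Thus $m=-u'/u$ is non-negative, and it solves $m'=m^2-V$. If $\alpha^2\le V\le\beta^2$ on $[x,x+r]$, comparison for this Riccati equation gives
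\[
\alpha\tanh(\alpha r)\le m(x)\le\beta\coth(\beta r).
\]
So $m/k$ is bounded on compact subsets of $[y,\infty)$, and it tends to $\sqrt f$ pointwise by right-continuity. Dominated convergence yields
\begin{equation}\label{eq:ratio}
\log|u(x)/u(y)|=-k(\tau(x)-\tau(y))+o(k),
\end{equation}
locally uniformly in $x\ge y$.

Next, $\|u\|_\infty^2\le\|u'\|_2\le k$. Since $k^2\int fu^2\le F_n=o(k^2)$, the mass of $u^2$ outside $[-y,y]$ tends to $0$, so $\max_{[0,y]}|u|\ge c$. By Gronwall's inequality, $|u|+|u'|/k$ varies on $[l,y]$ by a factor of at most $e^{Ck\eps}$, where $C$ does not depend on $\eps$. On $[0,l]$ it varies by at most a power of $k$, because $u'^2+F_nu^2$ is constant there and $c\le F_n\le k^2$. As $m(y)=O(k)$, we obtain
\[
-Ck\eps+o(k)\le\log|u(y)|\le o(k).
\]
The same bounds hold for $u(0)$ if $l=0$ and $u'(0)=0$. Combine this with \eqref{eq:ratio} and let $\eps\to0$.
\end{proof}

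\begin{proof}[Proof of Lemma \ref{lem:dir}]
The first inequality is domain monotonicity. Let $l<y'<y$, and let $\chi$ be a smooth cut-off function that equals $1$ on $[-y',y']$ and is supported in $(-y,y)$. Let $u_0,\dots,u_n$ be the normalized eigenfunctions of $H=H_f(k^2)$. For large $k$ we have $k^2f-F_j\ge1$ on $[y',\infty)$, so integration by parts and Lemma \ref{lem:agmon} give
\[
\int_{y'}^\infty u_j^2\le|u_ju_j'|(y')\le e^{-2k\tau(y')+o(k)} .
\]
For a real unit vector $\phi$ in the span of the $u_j$,
\[
\langle\chi\phi,(H-F_n)\chi\phi\rangle=\langle\phi,(H-F_n)\phi\rangle-\langle(1-\chi^2)\phi,(H-F_n)\phi\rangle+\|\chi'\phi\|_2^2 .
\]
The first term is non-positive, and the other two are at most $e^{-2k\tau(y')+o(k)}$ in absolute value. Also $\|\chi\phi\|_2\to1$, uniformly in $\phi$. Apply the min-max principle and let $y'\uparrow y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bottom}]
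The proof has three steps. Steps 1 and 2 establish (a)--(c) for $p=2$ and $p\ge4$, respectively, and Step 3 proves (d). We take $\delta$ small and $\re k\ge\lambda_0$, and we increase $\lambda_0$ when necessary.

\paragraph{Step 1: $p=2$.}
We start from the usual WKB construction; cf.\ \citet[Chapter 3]{ds}. Let $a=x+O(x^3)$ be the smooth odd square root of $f$ near $0$, so that $\tau$ is smooth and even. With $\T=2a\partial+a'$,
\[
e^{k\tau}(-\partial^2+k^2f)e^{-k\tau}=k\T-\partial^2 .
\]
Put $\zeta=x\exp\int_0^x(1/a(t)-1/t)\dd t$. This is a smooth odd coordinate with $a\zeta'=\zeta$, and
\[
\T=(\zeta')^{1/2}(2\zeta\partial_\zeta+1)(\zeta')^{-1/2}.
\]
The equation $(\zeta\partial_\zeta-n)\phi=\psi$ has a smooth solution exactly when $\psi^{(n)}(0)=0$. With $A_0=(\zeta')^{1/2}\zeta^n$, we can therefore choose real numbers $b_0,b_1,\dots$ and smooth functions $A_1,A_2,\dots$ of the parity of $n$ such that
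\[
(\T-2n-1)A_j=A_{j-1}''+\sum_{i=0}^{j-1}b_iA_{j-1-i},\qquad j\ge1 .
\]
Comparing lowest powers of $x$, we find for $2j\le n$ that $A_j=c_jx^{n-2j}+O(x^{n-2j+2})$, where $c_0=1$ and $-4jc_j=(n-2j+2)(n-2j+1)c_{j-1}$. Hence $c_j\ne0$. Define
\[
u_N=e^{-k\tau}\sum_{j=0}^Nk^{-j}A_j,\qquad E_N=(2n+1)k+\sum_{j=0}^{N-1}b_jk^{-j}.
\]
Then $r_N=-u_N''+(k^2f-E_N)u_N$ is $O(|k|^{-N})e^{-k\tau}$ on $[0,2\delta]$. For large $|k|$, exactly one of $u_N(0)$ and $u_N'(0)$ vanishes, because $c_{\lfloor n/2\rfloor}\neq0$.

Let $\chi$ be smooth and even, equal to $1$ on $[-\delta,\delta]$ and supported in $(-2\delta,2\delta)$. Substitute $2\tau=\xi^2$. For $\phi\in C_c^\infty$, the asymptotic expansion of $\int\phi(\xi)e^{-k\xi^2}\dd\xi$ in terms of the derivatives of $\phi$ at $0$ holds uniformly in $\re k\ge0$ \citep[Lemma 7.7.3]{horm}. It gives
\begin{equation}\label{eq:I}
I(k)=\int_0^{2\delta}\chi u_N^2\dd x=k^{-n-1/2}\Bigl(\int_0^\infty\Bigl(\sum_{2j\le n}c_j\xi^{n-2j}\Bigr)^2e^{-\xi^2}\dd\xi+O(|k|^{-1})\Bigr).
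\end{equation}

For $|z|\le|k|^{-N/2}$, let $y$ solve $y''=(k^2f-E_N-z\chi)y$ with the same Cauchy data as $u_N$ at $2\delta$. The difference $y-u_N$ solves this equation with the source term $r_N-z\chi u_N$. We apply Duhamel's formula and \eqref{eq:two} with $\alpha=1/2$ and $M=2n+2$, and obtain
\begin{equation}\label{eq:duh}
|y-u_N|+|y'-u_N'|\le C|k|^{L-N/2}|e^{-k\tau}|,\qquad L=n+3 .
\end{equation}
Fix $N=2(L+n+1)$. Integration of the Wronskian from $0$ to $2\delta$ gives
\[
(y'u_N-yu_N')(0)=z\int_0^{2\delta}\chi yu_N-\int_0^{2\delta}yr_N=zI(k)+O(|k|^{L-N}).
\]
By \eqref{eq:I} and Rouch\'e's theorem, the left side has exactly one zero $z(k)$ in the disc $|z|<|k|^{-N/2}$. This zero is simple, so it is analytic in $k$, and it is real for real $k$. For $z=z(k)$, the function $y$ satisfies the required condition at $0$.

We put $E=E_N+z(k)$, $\tilde u=y$ on $[0,\delta]$ and $A=A_0$. Since $|A_j/A_0|\le Cx^{-2j}$ and $c x^2\le\tau\le Cx^2$, \eqref{eq:duh} shows that
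\[
|K_x(k)|\le C[(|k|\tau)^{-1}+(|k|\tau)^{-N}].
\]
Lemma \ref{lem:lap}(i) now gives (a) and (c), and (b) follows from \eqref{eq:duh}.

\paragraph{Step 2: $p\ge4$.}
Here $1/3\le\gamma<1$. Put $r=p/2+1$, so that $\tau=r^{-1}x^r(1+O(x^2))$ and $2/r=1-\gamma$. We use the Liouville--Green method \citep{olver}. The substitution $y=f^{-1/4}e^{-k\tau}Y(\tau)$ transforms $y''=(k^2f-E)y$ into
\[
Y_{\tau\tau}-2kY_\tau=qY,\qquad q=f^{-1/4}(f^{1/4})_{\tau\tau}-E/f .
\]
Let $T=\tau(\delta)$, and take the solution given by
\begin{equation}\label{eq:LG}
Y=1+\mathcal SY,\qquad(\mathcal SY)(\tau)=\int_\tau^T\frac{1-e^{-2k(\sigma-\tau)}}{2k}\,q(\sigma)Y(\sigma)\dd\sigma .
\end{equation}
The same construction for the potential $x^p$, with $T=\infty$, gives functions $q_0$, $Y_0$ and $y_0$. We have
\[
q_0=C_1\tau^{-2}-C_2E\tau^{-1-\gamma},\qquad|q-q_0|\le C(\tau^{-1-\gamma}+|E|\tau^{-2\gamma})\quad\text{on }(0,T],
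\]
with real constants $C_1$ and $C_2$. Write $E=ek^{1-\gamma}$ with $|e-e_n|\le1$, and put $\omega(t)=t^{-1}+t^{-\gamma}$. Then
\begin{equation}\label{eq:iter}
|\mathcal S^j1|(\tau)\le\frac{(C\omega(|k|\tau))^j}{j!},
\end{equation}
and the same bound holds for the model. Hence the Neumann series converge, and they are uniformly bounded for $\tau\ge1/|k|$. Subtracting the two integral equations, we get for $1/|k|\le\tau\le T$
\begin{align*}
|Y-Y_0|+\frac{|Y_\tau-Y_{0,\tau}|}{|k|}&\le\frac C{|k|}\Bigl(\int_{1/|k|}^T|q-q_0|+\int_T^\infty|q_0|\Bigr)\le C\eps_k,\\
\eps_k&=(|k|^{\gamma-1}+|k|^{-\gamma})\log|k| .
\end{align*}

Let $\J(x;e)$ denote $y_0$ for $k=1$. It is the decaying solution of $\J''=(x^p-e)\J$, and it is entire in $(x,e)$. Scaling for real $k$, followed by analytic continuation, gives
\[
y_0(x)=k^{p/(4r)}\J(k^{1/r}x;e).
\]
Consider the region $\tau\le1/|k|$ in the variable $|k|^{1/r}x$. There the equations for $y$ and $y_0$ are posed on bounded intervals and have bounded coefficients. The coefficients, and the lengths of the intervals, differ by $O(|k|^{\gamma-1})$. At the right endpoints, the Cauchy data of $|k|^{-p/(4r)}y$ and $|k|^{-p/(4r)}y_0$ are bounded and differ by $O(\eps_k)$. Consequently, $|Y|\le C$ in this region, and
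\[
k^{-p/(4r)}y(0)=\J(0;e)+O(\eps_k),\qquad k^{-p/(4r)-1/r}y'(0)=\J'(0;e)+O(\eps_k).
\]
The number $e_n$ is a simple zero of $\J'(0;\cdot)$ if $n$ is even, and of $\J(0;\cdot)$ if $n$ is odd. By Rouch\'e's theorem, there is a unique $e(k)$ near $e_n$ for which $y$ satisfies the required condition at $0$. It is analytic in $k$, real for real $k$, and equal to $e_n+O(\eps_k)$.

Put $E(k)=e(k)k^{1-\gamma}$ and $\tilde u=y$. The bounds just obtained give (b). Choose $\beta$ with $\max(\gamma,1/2)<\beta<\min(1,2\gamma)$, which is possible because $1/3\le\gamma<1$. Then $E/k=e_nk^{-\gamma}+O(|k|^{-\beta})$, and Lemma \ref{lem:lap}(i) yields
\[
\|E/k\|_\lambda\le C\lambda^{-\gamma},\qquad\lambda\ge\lambda_0 .
\]
This proves (c).

For (a), take $A=f^{-1/4}$ and write $K_x=Y-1=\mathcal S1+\mathcal S^21+R$. The kernel in \eqref{eq:LG} has $\M_\lambda$-norm at most $C(\lambda^{-1}\sigma^{-2}+\lambda^{-\gamma}\sigma^{-1-\gamma})$. Thus $\|\mathcal S^j1\|_\lambda\le(C\omega(\lambda\tau))^j$. If $|k|\tau\ge1$, then \eqref{eq:iter} and $3\gamma\ge1$ give $|R|\le C(|k|\tau)^{-1}$. If $|k|\tau\le1$, then \eqref{eq:iter} and $|Y|\le C$ give $|R|\le C(|k|\tau)^{-2}$. Applying Lemma \ref{lem:lap}(i) to $R$, we obtain (a) with $J=2$.

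\paragraph{Step 3.}
Let $k$ be real, and extend $\tilde u$ to $[-\delta,\delta]$ by parity. Let $\chi$ be a smooth cut-off function that equals $1$ near $0$ and is supported in $(-\delta,\delta)$. By (b), $\|(H_f(k^2)-E)\chi\tilde u\|_2$ is exponentially small. By (a), $|K_x(k)|\le1/2$ on the set where $M\le k\tau(x)\le2M$, provided that $M$ is a large constant. Hence $\|\chi\tilde u\|_2\ge ck^{-C}$, and the distance from $E(k)$ to the spectrum is exponentially small. Since $k^{\gamma-1}E(k)\to e_n$, \eqref{eq:scal} shows that the nearest point of the spectrum is $F_n(k^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:away}]
Let $a=\sqrt f$, take $E$ from Proposition \ref{prop:bottom}, and let $x_2>x_0$. On $[x_0,x_2]$, let $y$ solve $y''=(k^2f-E)y$ with $y(x_2)=e^{-k\tau(x_2)}$ and $y'(x_2)=-ka(x_2)y(x_2)$. Define
\[
U=e^{k\tau}y,\qquad V=e^{k\tau}y'/k,\qquad \Xi(\mathrm dx)=\frac12\Bigl(\frac{E}{ka}\,U\dd x-V\dd(1/a)\Bigr).
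\]
The functions $U$ and $V$ are continuous, and $1/a$ has bounded variation. For $P_\pm=(U\pm V/a)/2$, direct differentiation gives $\mathrm dP_-=\Xi$ and $\mathrm dP_+=2kaP_+\dd x-\Xi$. Moreover, $P_-(x_2)=1$ and $P_+(x_2)=0$. Therefore
\begin{align*}
U(x)&=1-\int_{(x,x_2]}\bigl(1-e^{-2k(\tau(t)-\tau(x))}\bigr)\Xi(\mathrm dt),\\
-V(x)/a(x)&=1-\int_{(x,x_2]}\bigl(1+e^{-2k(\tau(t)-\tau(x))}\bigr)\Xi(\mathrm dt).
\end{align*}
Take $\lambda=\lambda_0$. On bounded families in $\M_\lambda\times\M_\lambda$, the integral operator of this system has norm at most
\[
C\bigl((x_2-x_0)\|E/k\|_\lambda+\operatorname{Var}_{(x_0,x_2]}(1/a)\bigr).
\]
By right-continuity this tends to $0$ as $x_2\downarrow x_0$. For a suitable $x_2$ the Neumann series therefore converges, and
\[
\|U(x)-1\|_\lambda\le1/8,\qquad\|V(x)/a(x)+1\|_\lambda\le1/8 .
\]

Now let $k\geq\lambda$ be real. Then $\tilde m=-y'/y=-kV/U$ lies between $ck$ and $Ck$. By Lemma \ref{lem:agmon}, $m=-u'/u$ lies between $0$ and $Ck$. The difference satisfies
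\[
(m-\tilde m)'=(m+\tilde m)(m-\tilde m)+F_n-E .
\]
Integrating backwards from $x_2$, we get $|m-\tilde m|(x)\le Cke^{-ck(x_2-x)}+C|F_n-E|$. For any $x_1\in(x_0,x_2)$, this is exponentially small on $[x_0,x_1]$ by Proposition \ref{prop:bottom}(d). Integration of $m-\tilde m$ from $x_0$ to $x$ proves the result with $U_x=U(x)$.
\end{proof}

\paragraph{A common reduction.}
Before proving the theorems, we dispose of some cases in which \eqref{eq:main} follows from Condition \ref{cond:A} alone. We may assume that $x_*<\infty$. Note that $|D(k)|\le Ck^2$.

If $f(0)\ne g(0)$, then $x_*=0$ and $D(k)/k^2\to f(0)-g(0)$, so \eqref{eq:main} holds. Otherwise we may take $f(0)=g(0)=0$. By \eqref{eq:well} and Lemma \ref{lem:dir}, $F_n^f$ tends to $(n+1)^2\pi^2/(4l_f^2)$, which is read as $\infty$ if $l_f=0$. If $l_f\ne l_g$, then $\tau_*=0$ and $D$ stays away from $0$, so \eqref{eq:main} holds again.

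We are left with $l_f=l_g=l\le x_*$. The inequality ``$\le$'' in \eqref{eq:main} is trivial if $x_*=l$. If $x_*>l$, it follows from Lemma \ref{lem:dir} with $y=x_*$. In each theorem it therefore suffices to derive a contradiction from the assumption that
\begin{equation}\label{eq:contra}
e^{2k\tau_*}D(k)\quad\text{is exponentially small.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
By symmetry we may assume that $h\ge0$ on $[0,x_1]$. Let $\hat g$ equal $g$ on $(-x_1,x_1)$ and $f$ elsewhere. By Lemma \ref{lem:dir},
\begin{equation}\label{eq:ghat}
|F_n^{\hat g}-F_n^g|\le e^{-2k\tau_g(x_1)+o(k)},\qquad\text{where }\tau_g(x_1)>\tau_* .
\end{equation}
For $t\in[0,1]$, let $u_t$ be the normalized $n$-th eigenfunction for the potential $\hat g+t(f-\hat g)$. First-order perturbation theory gives, for large $k$,
\[
F_n^f-F_n^{\hat g}=2k^2\int_0^1\int_0^{x_1}h\,u_t^2\dd x\dd t .
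\]
Given $\eps>0$, choose $x_*<y_1<y_2<x_1$ with $\int_{y_1}^{y_2}h>0$ and $\tau_f(y_2)<\tau_*+\eps$. For each $t$, Lemma \ref{lem:agmon} shows that $u_t^2\ge e^{-2k(\tau_*+\eps)}$ on $[y_1,y_2]$ when $k$ is large. The set of $t$ for which this inequality holds therefore has measure tending to $1$. Hence $F_n^f-F_n^{\hat g}\ge ce^{-2k(\tau_*+\eps)}$. For small $\eps$, this and \eqref{eq:ghat} contradict \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Assume \eqref{eq:contra}, and normalize $f$ as in \eqref{eq:norm}.

\paragraph{Case 1: $x_*=0$.}
If some derivative of $h$ at $0$ is non-zero, then $h$ has a fixed sign near $0$, and Theorem \ref{thm:sign} applies. So let $h$ be flat at $0$. Then $g$ satisfies \eqref{eq:norm} with the same $p$, and $s=\tau_f+\tau_g$ is comparable to both $\tau_f$ and $\tau_g$ near $0$.

Apply Proposition \ref{prop:bottom} to both potentials, with a common $\delta$. By (d) and \eqref{eq:contra}, $E_f-E_g$ is exponentially small. By \eqref{eq:wr} and (b), so is
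\[
\int_0^\delta h\,\tilde u_f\tilde u_g\dd x=\int_0^\delta hA_fA_g\,e^{-ks}(1+K_x^f)(1+K_x^g)\dd x .
\]
The function $\eta=hA_fA_g$ is $O(s^N)$ for every $N$. By (a), the kernel $K_x^f+K_x^g+K_x^fK_x^g$ satisfies the bound in Lemma \ref{lem:volt}(ii), with a larger $J$. Hence $h=0$ near $0$, which contradicts $x_*=0$.

\paragraph{Case 2: $x_*>0$.}
Let $u$ and $w$ be the normalized $n$-th eigenfunctions for $f$ and $g$. Apply Proposition \ref{prop:away} to both at $x_0=x_*$, with common $x_1$ and $\lambda$. Put $s=\tau_f+\tau_g-2\tau_*$. By \eqref{eq:wr},
\[
k^2\int_{x_*}^{x_1}h\,uw\dd x=(u'w-uw')(x_1)+D(k)\int_0^{x_1}uw\dd x .
\]
Lemma \ref{lem:agmon} bounds the first term on the right by $e^{-k(2\tau_*+s(x_1))+o(k)}$. The second is at most $|D(k)|$ in absolute value. We divide by $u(x_*)w(x_*)=\pm e^{-2k\tau_*+o(k)}$ and insert the expansions of Proposition \ref{prop:away}. Using \eqref{eq:contra}, we find that
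\[
\int_{x_*}^{x_1}h\,e^{-ks}\,U_x^f(k)U_x^g(k)\dd x
\]
is exponentially small. Since $\|U_x^fU_x^g-1\|_\lambda\le17/64$, Lemma \ref{lem:volt}(i) shows that $h=0$ almost everywhere on an interval to the right of $x_*$. By right-continuity, this contradicts the definition of $x_*$.

This proves \eqref{eq:main}. The stated equivalence follows because $\tau_f$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Write $\tau=\tau_g$. We first bound the growth of $e^{k\tau}\theta$ in a half-plane, and then apply Liouville's theorem.

\paragraph{Step 1: a lower bound for $g$.}
We have $F_0^g(k^2)=k+O(1)$. Taking $y=x$ and $k=\pi^2/(2x^2)$ in \eqref{eq:well}, we get $k^2g(x)\ge k/2-O(1)$. Thus
\[
g(x)\ge(1-o(1))\,x^2/\pi^2\qquad\text{as }x\downarrow0 .
\]
In particular $l_g=0$. Since $0.3<1/\pi$, we can choose $\delta$ such that $g\ge(0.3x)^2$ on $[0,\delta]$.

Let $\theta(x;k,z)$ solve $\theta''=(k^2g-z)\theta$ with $\theta(0)=1$ and $\theta'(0)=0$. Lemma \ref{lem:energy} with $\alpha=0.3$ and $M=1.1$ gives
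\begin{equation}\label{eq:sub}
|\theta(x;k,z)|\le C|k|^{\rho}e^{|\re k|\tau(x)},\qquad|z|\le1.1|k|,\quad|k|\ge1,\qquad\rho=\frac{11}{12}.
\end{equation}
The argument below depends on the fact that $\rho<1$. Fix $\mu$ so large that $|k+b_0|\le1.05|k|$ for $|k|\ge\mu$, and that $E$ is analytic with $|E(k)|\le1.05|k|$ for $\re k\ge\mu$. Define
\begin{align*}
\Theta_+(k)&=e^{k\tau(x)}\theta(x;k,E(k)),&&\re k\ge\mu,\\
\Theta_-(k)&=e^{k\tau(x)}\theta(x;k,k+b_0),&&\re k\le\mu .
\end{align*}
By \eqref{eq:sub}, $|\Theta_-|\le C(1+|k|)^\rho$ in its half-plane. The function $\Theta_+$ is of exponential type and is at most $C|k|^\rho$ on the line $\re k=\mu$. Cauchy's estimate in $z$ shows that on this line
\begin{equation}\label{eq:jump}
|\Theta_+-\Theta_-|\le C|k|^{\rho-1}|E(k)-k-b_0|\le C|k|^{\rho-2}.
\end{equation}
All constants are uniform in $x\in[0,\delta]$.

\paragraph{Step 2: the real axis.}
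The function $\psi=\theta(\cdot\,;k,F_0^g(k^2))$ is the ground state, normalized by $\psi(0)=1$. By Lemma \ref{lem:agmon}, $|\psi(x)|+|\psi'(x)|\le e^{-k\tau(x)+o(k)}$ for each $x>0$.

Let $F_0^g-E=O(e^{-c_0k})$. By \eqref{eq:two} and Cauchy's estimate, replacing $F_0^g$ by $E$ changes $\theta$ and $\theta'$ by at most $Ck^Ce^{k\tau(x)-c_0k}$. We decrease $\delta$ so that $2\tau(\delta)<c_0$. Then
\[
|\theta(x;k,E(k))|+|\theta'(x;k,E(k))|\le e^{-k\tau(x)+o(k)},\qquad0<x\le\delta .
\]
This proves the last assertion of the lemma. It also allows us to apply the Phragm\'en--Lindel\"of principle to $k^{-\rho}\Theta_+$. We conclude that $|\Theta_+|\le C|k|^\rho$ for $\re k\ge\mu$, uniformly in $x$.

\paragraph{Step 3: Liouville's theorem.}
By \eqref{eq:jump}, $\Theta_+-\Theta_-$ has uniformly bounded $L^2$-norm on the line $\re k=\mu$. It can therefore be written as $j_+-j_-$, where $j_+$ and $j_-$ belong to the Hardy spaces of the right and left half-planes and have norms at most $C$.

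The functions $\Theta_+-j_+$ and $\Theta_--j_-$ have the same boundary values, so together they form an entire function. It is bounded by $C(1+|k|)^\rho+C|\re k-\mu|^{-1/2}$. Averaging over unit discs improves this bound to $C(1+|k|)^\rho$. As $\rho<1$, the entire function is a constant $A(x)$. Thus $\Theta_+=A(x)+j_+$, and Lemma \ref{lem:lap}(i) gives
\[
\|j_+\|_\lambda\le C\lambda^{-1/2},\qquad\lambda\ge2\mu .
\]
Fix a real $k_1$ so large that $|j_+(k_1)|\le1/4$ for all $x$. Since $\Theta_+(k_1)\to1$ as $x\to0$, we have $|A(x)-1|\le1/2$ after decreasing $\delta$. The lemma follows with $K_x=j_+/A(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
If $x_*>0$, then $g$ satisfies Condition \ref{cond:B}, and Theorem \ref{thm:smooth} applies. So let $x_*=0$, assume \eqref{eq:contra}, and normalize $f$ as in \eqref{eq:norm}.

Let $E$ be the function in Proposition \ref{prop:bottom} for $f$ and $n=0$. By (c), (d) and \eqref{eq:contra}, both $f$ and $g$ satisfy the hypotheses of Lemma \ref{lem:rigid} with this $E$. Let $\theta_f$ and $\theta_g$ be the corresponding solutions, and take a common $\delta$. By \eqref{eq:wr},
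\[
\int_0^\delta hA_fA_g\,e^{-k(\tau_f+\tau_g)}(1+K_x^f)(1+K_x^g)\dd x=k^{-2}(\theta_f'\theta_g-\theta_f\theta_g')(\delta).
\]
The right side is exponentially small. For large $\lambda$, the kernel satisfies condition (i) of Lemma \ref{lem:volt}. Hence $h=0$ near $0$, which contradicts $x_*=0$.
\end{proof}

\section{Concluding remarks and extensions}\label{sec:conclusion}

The results do not prove uniqueness in the whole class of even monotone potentials. What is missing is the case in which $f-g$ changes sign infinitely often at $x_*$ and neither Theorem \ref{thm:smooth} nor Theorem \ref{thm:rough} applies. This includes potentials with a cusp such as $|x|$, and potentials that are flat at the origin. For a cusp of order $p<2$, the ratio $F_n(k^2)/k$ is unbounded. It then cannot be approximated by an element of $\M_\lambda$, so the perturbation argument in Proposition \ref{prop:away} is not available.

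It would also be interesting to extend Theorem \ref{thm:rough} to excited states and to degenerate minima. Its proof uses that the square-well bound \eqref{eq:well} gives a growth exponent arbitrarily close to $\pi/4$, which is smaller than $1$. It also uses that the leading term of the trajectory is an entire function of $k$. For excited states the exponent exceeds $1$, and for $p\ge4$ the leading term has a branch point.

Finally, \eqref{eq:main} shows that the effect of the potential beyond a point $y$ is exponentially small at large coupling. Stable reconstruction far from the minimum must therefore rely on moderate values of $v$, as the numerical scheme of \citet{hall00} does. Stability estimates for such data are not provided by our proofs.

\end{document}
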